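\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\newtheorem{definitionx}[theoremx]{Definition}
\numberwithin{equation}{section}

\newcommand{\dn}{\dim_{\mathrm{nuc}}}
\newcommand{\dab}{\dim_{\mathrm{ab}}}
\newcommand{\drok}{\dim_{\mathrm{Rok}}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\col}{\operatorname{col}}
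\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\tl}{\triangleleft}

\begin{document}

\title[Dimension reduction for crossed products]{Dimension reduction for crossed products by residually compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For actions of residually compact groups with finite Rokhlin dimension and finite-dimensional box space, we bound the nuclear dimension of the crossed product independently of the group. For discrete groups and for $\mathbb R^k$ the bound is $2\dim_{\mathrm{nuc}}(A)+9$, which is also independent of the Rokhlin dimension. The same bound holds for some groups all of whose box spaces are infinite-dimensional, such as $\mathbb Z\wr\mathbb Z$. These results follow from a general theorem: if a separable C*-algebra has finite nuclear dimension, and the commutative hereditary subalgebras of its quotients have dimension at most $t$, then its nuclear dimension is at most $2t+9$.
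\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Given an action $\alpha$ of a locally compact group $G$ on a C*-algebra $A$, one would like to estimate the nuclear dimension \cite{WZ10} of $A\rtimes_\alpha G$ in terms of that of $A$. The standard tool is the Rokhlin dimension. It was introduced for finite groups and $\mathbb Z$ in \cite{HWZ15}, and was then developed for compact groups \cite{Gar17}, residually finite groups \cite{SWZ19} and flows \cite{HSWW17}. Cao, Fang and Wu brought these theories together in the setting of a residually compact group with a regular approximation $\sigma$. Their main theorem \cite[Theorem~6.3]{CFW26} is the inequality
\begin{equation}\label{eq:CFW}
\dn^{+1}(A\rtimes_\alpha G)\le \asdim^{+1}(\Box_\sigma G)\cdot\drok^{+1}(\alpha,\sigma)\cdot\dn^{+1}(A),
\end{equation}
where $\Box_\sigma G$ is the box space and $\dim^{+1}$ stands for $1+\dim$.

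Two lines of recent work suggest that the first factor is too large. The first concerns $\cZ$-stability. Extending the dimension reduction theorem of Tikuisis and Winter \cite{TW14} and proving a conjecture of Robert and Tikuisis \cite{RT17}, the preprint \cite{OAI26} shows that a separable C*-algebra with finite nuclear dimension and no elementary subquotients has nuclear dimension at most one. Crossed products as in \eqref{eq:CFW} can, however, have many elementary subquotients, already for free non-minimal actions on the Cantor set.

The second line allows elementary subquotients, within special classes. After the computation for the Toeplitz algebra in \cite{BW19}, Evington, Faurot and Schafhauser \cite{EFS26} obtained the bound two for graph algebras, together with estimates for full extensions with stable ideal. Guo, Li, Zhang and Zhu \cite{GLZZ26} obtained the bound one for uniform Roe algebras of bounded geometry spaces with property~A, which include $\ell^\infty(G)\rtimes G$ for countable amenable $G$.

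In this paper, we remove the dependence on the group from \eqref{eq:CFW} for arbitrary separable coefficients.

\begin{theoremx}[see Theorem~\ref{thm:main}]\label{thmA}
Let $A$ be a separable C*-algebra, and let $\alpha$ be an action on $A$ of a second countable residually compact group $G$. Let $\sigma$ be a regular approximation with $\asdim(\Box_\sigma G)<\infty$. Then
\[\dn^{+1}(A\rtimes_\alpha G)\le 2\cdot\drok^{+1}(\alpha,\sigma)\cdot\dn^{+1}(A)+8.\]
If $G$ is discrete or $G=\mathbb R^k$, and $\drok(\alpha,\sigma)<\infty$, then
\[\dn(A\rtimes_\alpha G)\le 2\dn(A)+9.\]
\end{theoremx}

A bound that does not depend on the group passes to increasing unions. We can therefore treat groups for which the right-hand side of \eqref{eq:CFW} is always infinite.

\begin{corollaryx}[see Corollary~\ref{cor:wreath}]
Let $G=N\rtimes Q$ be a countable residually finite group with $N$ and $Q$ locally virtually nilpotent, for instance $\mathbb Z\wr\mathbb Z$. If $A$ is separable and $\drok(\alpha)<\infty$, then $\dn(A\rtimes_\alpha G)\le2\dn(A)+9$.
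\end{corollaryx}

Theorem~\ref{thmA} rests on a result that involves no group. It is stated in terms of the obvious lower bound for the nuclear dimension.

\begin{definitionx}[see Definition~\ref{def:ab}]
The \emph{abelian dimension} $\dab(D)$ of a separable C*-algebra $D$ is the supremum of the covering dimensions of the character spaces of its hereditary subalgebras.
\end{definitionx}

\begin{theoremx}[see Theorem~\ref{thm:reduction}]\label{thmD}
If $D$ is separable and $\dn(D)<\infty$, then
\[\dab(D)\le\dn(D)\le2\dab(D)+9.\]
\end{theoremx}

As recalled in \cite{EFS26}, \cite[Problem~LXXXI]{STW} asks whether $\dab(D)\le1$ forces $\dn(D)\in\{0,1,\infty\}$. Theorem~\ref{thmD} excludes all finite values above $11$. It also bounds the nuclear dimension of an iterated extension independently of its length (Corollary~\ref{cor:series}).

Here is an informal outline of the proof of Theorem~\ref{thmD}. Write $t=\dab(D)$. Near the irreducible representations in which some test element has small rank, $D$ can be approximated with $t+2$ colors. We choose this region in layers, so that its complement $x$, an element of the central sequence algebra, has large multiplicity near the top of its spectrum in every representation. We call such an element \emph{thick}. If $x'$ is a commuting copy of $x$, then $xx'$ is close to a sum of three elements, each the image of the unit under an order zero map from a large matrix algebra. Each of these costs two colors. The identity $1=(1-x')+x'(1-x)+xx'$ then gives $2(t+2)+6$ colors.

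Several ingredients come from earlier work. The factorization of the central sequence algebra follows \cite{RT17}, the comparison argument follows \cite{Rob11}, and the tracial exhaustion is modeled on \cite{Win12}. The absorption of a small remainder is modeled on the relations of \cite{RW10}. The idea of finding full orthogonal elements in tensor powers comes from \cite{OAI26}; we need a non-unital version with only two factors, which we obtain from maximally entangled vectors. Two results are quoted from recent preprints without proof: inequality \eqref{eq:CFW} and Theorem~\ref{thm:OAI}.

We do not expect our constants to be optimal. The estimate \eqref{eq:CFW} remains the better one when the box space has small dimension, and \cite{EFS26,GLZZ26,OAI26} have better constants for the classes they treat. We do not know whether Theorem~\ref{thmA} holds for every amenable $G$ with a regular approximation.

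Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:ab} discusses the abelian dimension. Section~\ref{sec:central} studies the central sequence algebra. Thick elements are constructed in Section~\ref{sec:thick}, and their products are decomposed in Section~\ref{sec:products}. Theorem~\ref{thmD} is proved in Section~\ref{sec:reduction} and applied to crossed products in Section~\ref{sec:crossed}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Some basic notation}
Let $B$ be a C*-algebra and $B_+^1$ its set of positive contractions. For $a\in B_+$ we write $\her(a)=\overline{aBa}$, and $\langle a\rangle$ for the closed ideal generated by $a$. The notation $a\tl b$ means $ba=a$. Put $\chi_p(s)=\min\{1,(s-p+1)_+\}$. If $g_L\tl\dots\tl g_1$ in $B_+^1$, then $\chi_p(\sum_qg_q)=g_p$.

Traces are bounded and positive, $T(B)$ is the set of traces of norm at most one, and $d_\tau(a)=\lim_n\tau(a^{1/n})$. We write $\precsim$ for Cuntz subequivalence and $[a]$ for the Cuntz class. We use three standard facts, where $a,b\ge0$ and $\eps>0$.
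\begin{itemize}
\item If $a\le b+\eps$, then $(a-\eps)_+\precsim b$.
\item If $a\precsim b$, then $(a-\eps)_+=v^*v$ for some $v$ with $vv^*\in\her(b)$.
\item If $a\in\langle b\rangle$, then $[(a-\eps)_+]\le C[(b-\delta)_+]$ for some $C\in\mathbb N$ and $\delta>0$.
\end{itemize}
On the spectrum $\widehat B$, the function $\pi\mapsto\rank\pi(a)$ is lower semicontinuous and the sets $\{\pi:\|\pi(a)\|\ge\eps\}$ are compact. The set $\widehat B_n$ of $n$-dimensional irreducible representations is locally closed. It is locally compact and metrizable if $B$ is separable.

\subsection{Order zero maps}
Order zero maps are always completely positive and contractive (c.p.c.). By \cite{WZ09}, such a map has the form $\varphi=\varphi(1)\bar\varphi$ for a supporting homomorphism $\bar\varphi$. Order zero maps admit a functional calculus and tensor products, preserve $\precsim$, and pull traces back to traces. Cones over finite-dimensional algebras are projective. Hence order zero maps with finite-dimensional domain lift along quotient maps, and approximate ones are close to exact ones.

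We call $c\in B$ \emph{$k$-divisible} if $c=\theta(1)$ for an order zero map $\theta\colon M_k\to B$. Equivalently, $c$ is a sum of $k$ pairwise orthogonal contractions $v_sv_s^*$ with $v_s^*v_s$ independent of $s$.

\subsection{Central sequence algebras}
Fix a free ultrafilter $\omega$. For a separable unital $D$, let $D_\omega$ be the ultrapower and $F=D_\omega\cap D'$. We use the following tools from \cite{Kir06}.
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} \emph{The $\eps$-test.} Consider countably many conditions $\lim_\omega f_{i,n}(x_n)=0$, where the $f_{i,n}$ are nonnegative functions on arbitrary sets. If any finitely many can be met up to any positive tolerance, then all can be met exactly.
\item\label{U2} \emph{Quasicentral units.} Let $J=\prod_\omega J_n$ for ideals $J_n\subseteq D$, and let $S\subseteq D_\omega$ be a separable subalgebra. Then some $u\in J_+^1\cap S'$ acts as a unit on $S\cap J$.
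\item\label{U3} \emph{Reindexing.} If $E\subseteq F$ is separable and unital, then a substitution $(x_n)\mapsto(x_{\nu(n)})$ on representatives of a dense subalgebra defines a unital homomorphism $E\to F\cap E'$. Each $\nu(n)$ may be taken from a prescribed member of $\omega$.
\end{enumerate}

\subsection{Nuclear dimension}
We have $\dn(B)\le m$ if $\mathrm{id}_B$ is a point-norm limit of maps $\sum_{l=0}^m\varphi_l\psi_l$, where $\cE_l$ is finite-dimensional, $\psi_l\colon B\to\cE_l$ is c.p.c., and $\varphi_l\colon\cE_l\to B$ has order zero. We use the permanence properties in \cite[Section~2]{WZ10} freely. In particular, $\dn(B)\le m$ if and only if every countable subset lies in a separable subalgebra of nuclear dimension at most $m$.

By \cite[Proposition~3.2]{WZ10}, the $\psi_l$ can be chosen asymptotically of order zero, and we always choose them so. This has the following consequence.
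\begin{enumerate}[label=(O)]
\item\label{O} Select from each approximation one matrix block, of bounded size. Every pointwise cluster point of the corresponding components of the $\psi_l$ is an order zero map into a matrix algebra. Its nonzero part is thus a direct sum of irreducible representations multiplied by scalars in $(0,1]$.
\end{enumerate}

\begin{lemma}\label{lem:large}
Let $\dn(B)\le m$, $b\in B_+^1$ and $\eps>0$. Suppose that all irreducible representations of dimension less than $N$ vanish on $b$. Then there are order zero maps $\theta_1,\dots,\theta_{2m+2}\colon M_N\to B$ with $b\le\sum_l\theta_l(1)+\eps$.
\end{lemma}
\begin{proof}
By \ref{O}, the components of $\psi_l(b)$ in blocks of size less than $N$ tend to zero uniformly. The unit of any other block is dominated by a sum of two $N$-divisible projections. Now apply the maps $\varphi_l$.
\end{proof}

\begin{theorem}[\cite{Win04}]\label{thm:Winter}
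If $B$ is separable and subhomogeneous, then $\dn(B)\le\max_n\dim\widehat B_n$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{OAI26}}]\label{thm:OAI}
If $B$ is separable and nuclear, then $\dn(B\otimes\cZ)\le1$.
\end{theorem}

\subsection{Rokhlin dimension}
We follow \cite{CFW26}. An \emph{approximation} of a second countable locally compact group $G$ is a sequence $\sigma=(G_n)$ of closed cocompact subgroups with trivial intersection. The group is \emph{residually compact} if it has one. The approximation is \emph{regular} if for each compact $K\subseteq G$ there is $n$ such that $G\to G/G_n$ is injective on every translate $Kg$. In that case some $G_n$ is discrete. The box space $\Box_\sigma G$ is the coarse disjoint union of the spaces $G/G_n$.

Let $A$ be separable, let $A_\infty=\ell^\infty(A)/c_0(A)$, and let $F_\infty(A)=(A_\infty\cap A')/\mathrm{Ann}(A)$. For a closed cocompact subgroup $H$, we write $\drok(\alpha,H)\le d$ if there are equivariant order zero maps $\varphi_0,\dots,\varphi_d$ from $C(G/H)$ to the continuous part of $F_\infty(A)$ with $\sum_l\varphi_l(1)=1$. The suprema over $H\in\sigma$ and over all $H$ are denoted by $\drok(\alpha,\sigma)$ and $\drok(\alpha)$.

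\section{Abelian dimension}\label{sec:ab}

In this section, we establish the basic properties of the abelian dimension and prove two lemmas on subhomogeneous algebras. We refer to \cite{Eng78} for classical dimension theory.

\begin{definition}\label{def:ab}
Let $B$ be separable. For $a\in B_+$, let $Y_a$ be the character space of $\her(a)$. We define $\dab(B)$ to be the least $t\in\{0,1,\dots,\infty\}$ with $\dim Y_a\le t$ for all $a$.
\end{definition}

\begin{lemma}\label{lem:ab}
Let $B$ be separable.
\begin{enumerate}
\item $\dab(B)\le\dn(B)$.
\item The abelian dimension is Morita invariant, and does not increase on passing to quotients or hereditary subalgebras. For any composition series of $B$, it is the supremum of the values on the subquotients.
\item If $B$ is subhomogeneous, then $\dn(B)=\max_n\dim\widehat B_n=\dab(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) holds because $C_0(Y_a)$ is a quotient of $\her(a)$.

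We identify $Y_a$ with the locally closed set $\{\pi\in\widehat B:\rank\pi(a)=1\}$. Let $X$ be the set of those $\pi\in\widehat B$ whose image contains the compact operators. As $b$ runs through a countable dense subset of $B_+$, the sets $Y_{(b-1/2)_+}$ cover $X$. Locally closed subsets of metrizable spaces are $F_\sigma$. By the countable sum theorem, $\dab(B)$ is therefore the supremum of the dimensions of the locally closed metrizable subsets of $\widehat B$ contained in $X$. This gives (2), since composition series are countable. It also gives $\dim\widehat B_n\le\dab(B)$, so (3) follows from (1) and Theorem~\ref{thm:Winter}.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $W$ be a subhomogeneous C*-algebra, not necessarily separable.
\begin{enumerate}
\item Let $I_1,\dots,I_r$ be ideals with zero intersection and $\dn(W/I_j)\le t$. Then $\dn(C_0((0,1],W))\le t+1$.
\item Let $\dn(W)\le t$, and let $S\subseteq W$ be a subalgebra with a strictly positive element $b$. Suppose that for all $y\in W_+$ and $\eta>0$ there is $c\in S\cap\langle y\rangle$ with $(c-b)(y-\eta)_+=0$. Then $\dn(S)\le t$.
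\end{enumerate}
\end{lemma}
\begin{proof}
(1) Every countable subset lies in a separable subalgebra satisfying the same hypothesis, so let $W$ be separable. Each $\widehat W_n$ is a finite union of closed sets of dimension at most $t$. Now apply the sum theorem, the product inequality and Theorem~\ref{thm:Winter}.

(2) By a countable closure argument, we may assume that $S$ and $W$ are separable, and that the hypothesis holds for $\eta=1/4$ and $y=(y_0-1/3)_+$, with $y_0$ in a dense subset of $W_+$. Let $\pi,\pi'\in\widehat W$ be distinct. Choose $y_0$ with $\|\pi(y_0)-1\|<1/3$ and $\|\pi'(y_0)\|<1/3$. The corresponding $c$ satisfies $\pi(c)=\pi(b)$ and $\pi'(c)=0$. Hence no irreducible representation of $S$ occurs in both $\pi|_S$ and $\pi'|_S$.

Thus each $\rho\in\widehat S$ occurs in a unique $q(\rho)\in\widehat W$. The map $q$ is finite-to-one. It is continuous, because the preimage of the spectrum of $W/I$ is the spectrum of $S/(S\cap I)$. Each set $\widehat S_n\cap q^{-1}(\widehat W_{n'})$ is $\sigma$-compact. Its compact subsets have dimension at most $t$, by Hurewicz's theorem on dimension-lowering maps. The countable sum theorem and Theorem~\ref{thm:Winter} complete the proof.
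\end{proof}

\begin{lemma}\label{lem:ultra}
Let $W=\prod_\omega W_n$, where $\dn(W_n)\le t$ and all irreducible representations of $W_n$ have dimension at most $R$. Then $W$ is subhomogeneous and $\dn(W)\le t$. If $\eta>0$ and $c,y\in W_+$ have positive representatives with $c_n\in\langle(y_n-\eta)_+\rangle$, then $c\in\langle y\rangle$.
\end{lemma}
\begin{proof}
Subhomogeneity is expressed by a polynomial identity, so it passes to $W$. Approximations of $W_n$ need only blocks of size at most $R$. Taking ultraproducts, we obtain c.p.c.\ maps $\psi_l\colon W\to\cM_l$ and order zero maps $\varphi_l\colon\cM_l\to W$ with $\sum_{l=0}^t\varphi_l\psi_l=\mathrm{id}$ on a given finite set. Each $\cM_l$ is a quotient of an algebra $\bigoplus_{r\le R}\ell^\infty(X_r,M_r)$, and so is locally finite-dimensional. Hence $\dn(W)\le t$.

Every irreducible representation of $W_n$ satisfies $\|\pi(c_n)\|\le\eta^{-1}\|c_n\|\|\pi(y_n)\|$. By \ref{O}, we can arrange the same inequality, up to $1/n$, in every block of the $n$-th approximation. Then $\psi_l(c)\in\langle\psi_l(y)\rangle$. Since $\varphi_l\psi_l(y)\le y$, we get $c=\sum_l\varphi_l\psi_l(c)\in\langle y\rangle$.
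\end{proof}

\section{Comparison and divisibility of central sequences}\label{sec:central}

Throughout Sections~\ref{sec:central}--\ref{sec:products}, $D$ is a separable unital C*-algebra, and
\[m=\dn(D)<\infty,\qquad t=\dab(D),\qquad \kappa=(m+1)^2,\qquad F=D_\omega\cap D'.\]
In this section, we draw consequences for $F$ from the finiteness of $m$. The first two lemmas are a version of the factorization in \cite{RT17}.

\begin{lemma}\label{lem:packets}
Let $\cF\subseteq D$ be finite and $\eps>0$. For $l=0,\dots,m$ there are finitely many pairs $a_{l,j}\tl a'_{l,j}$ in $D_+^1$ and order zero maps $V_l\colon\cN_l=\bigoplus_j\her(a'_{l,j})\to D$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\|[V_l(c),b]\|\le\eps\|c\|$ for $c\in\cN_l$ and $b\in\cF$;
\item $\|1-\sum_lV_l((a_{l,j})_j)\|\le\eps$;
\item $V_l$ is a finite sum of maps $c\mapsto dc_jd'$ with $d,d'\in D$.
\end{enumerate}
\end{lemma}
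\begin{proof}
Take a sequence of approximations. The maps $D\to D_\infty$ induced by the $\varphi_l\psi_l$ are completely positive, and their sum is the inclusion. By Arveson's Radon--Nikodym theorem, $b\varphi_l\psi_l(1)$ and $\varphi_l\psi_l(1)b$ are both asymptotically equal to $\varphi_l\psi_l(b)$. Fix a small $\beta>0$, and then an approximation whose errors are much smaller than $\beta\eps$.

Let $e^j_{rs}$ be matrix units of $\cE_l$. Put $a_{l,j}=(\varphi_l(e^j_{11})-2\beta)_+$ and $a'_{l,j}=\chi_2(\varphi_l(e^j_{11})/\beta)$. The formula
\[\tilde c=\sum_{j,s}\bar\varphi_l(e^j_{s1})\,c_j\,\bar\varphi_l(e^j_{1s})\]
defines a homomorphism on $\cN_l$ whose range commutes with $\bar\varphi_l(\cE_l)$. Hence $V_l(c)=\bar\varphi_l(\psi_l(1))\tilde c$ has order zero. In these formulas $\bar\varphi_l$ can be replaced by a continuous function of $\varphi_l$, which gives (c). Since $\tilde c$ is supported where $\varphi_l(1)\ge\beta$, both $bV_l(c)$ and $V_l(c)b$ are close to $\bar\varphi_l(\psi_l(b))\tilde c$. This gives (a). Finally, $V_l((a_{l,j})_j)$ is within $2\beta$ of $\varphi_l\psi_l(1)$, which gives (b).
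\end{proof}

\begin{lemma}\label{lem:factor}
Let $E\subseteq F$ be a separable unital subalgebra. There are ultraproducts $\cM_1,\dots,\cM_\kappa$ of finite-dimensional algebras, and order zero maps $R_l\colon E\to\cM_l$ and $Q_l\colon\cM_l\to F$, such that $\sum_lQ_lR_l=\mathrm{id}_E$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:packets}. The map $y\mapsto(a_{l,j}^{1/2}ya_{l,j}^{1/2})_j$ from $E$ to $(\cN_l)_\omega$ has order zero. Since $\dn(\cN_l)\le m$, coordinatewise approximations factor the separable algebra generated by its range through $m+1$ pairs of order zero maps. Compose these with $V_l$. We obtain $\kappa$ pairs of order zero maps, all defined coordinatewise, whose compositions add up to a map within $\eps$ of $\mathrm{id}_E$. The return maps commute with $\cF$ up to $\eps$, uniformly on unit balls. Now apply \ref{U1}.
\end{proof}

We call $(Q_l,R_l)$ a \emph{factorization} of $E$. Note that $Q_lR_l(b)\le b$ for $b\in E_+$. Each $\cM_l$ has real rank zero, and its projections are compared by their ranks in the blocks. Hence $n[a]\le n[b]$ implies $[a]\le[b]$ over $\cM_l$.

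\begin{lemma}\label{lem:comp}
\begin{enumerate}
\item Let $a,d_1,\dots,d_\kappa$ be positive matrices over a quotient of $F$. If $n[a]\le n[d_l]$ for some $n\ge1$ and all $l$, then $[a]\le\sum_l[d_l]$.
\item Let $z,d_1,\dots,d_\kappa\in F_+$ satisfy $[z]\le C[d_l]$ for all $l$. If $b\in\her(z)_+^1$ and $\sup\{\tau(b):\tau\in T(\her(z))\}<\gamma/C$, then $[(b-2\kappa\gamma)_+]\le\sum_l[d_l]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Over $F$ itself, factorize an algebra containing all entries. Then $R_l(a)\precsim R_l(d_l)$, so $[a]\le\sum_l[Q_lR_l(d_l)]\le\sum_l[d_l]$. Over $F/I$, take positive lifts and fix $\eps>0$. There is a positive matrix $e$ over $I$ with $n[(a-\eps)_+]\le n([d_l]+[e])$ for all $l$, and the first case applies.

(2) By the Hahn--Banach theorem and the Jordan decomposition of tracial functionals \cite{CP79}, $b$ is at distance less than $\gamma/C$ from a finite sum of commutators in $\her(z)$. Factorize an algebra containing all these data. We have $R_l([x,x'])=[R_l^{1/2}(x),R_l^{1/2}(x')]$, and $\her(R_l(z))$ has an approximate unit of projections. So there is a projection $p\in\her(R_l(z))$ such that $pR_l(b)p$ is within $\gamma$ of $R_l(b)$, and at distance less than $\gamma/C$ from a sum of commutators in $p\cM_lp$.

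Take matrix traces in the blocks. The coordinatewise spectral projections of $pR_l(b)p$ for $(\gamma,1]$ define a projection $e_l$ with $C[e_l]\le[p]\le C[R_l(d_l)]$. Thus $e_l\precsim R_l(d_l)$ and $R_l(b)\le e_l+2\gamma$. It follows that $b\le\sum_lQ_l(e_l)+2\kappa\gamma$ with $Q_l(e_l)\precsim d_l$.
\end{proof}

\begin{lemma}\label{lem:div}
Let $(Q_l,R_l)$ be a factorization of $E$. For $b\in E_+^1$ and all $l$ and $N$, there is an $N$-divisible $c\le Q_lR_l(b)$ with the following property. If $z\in E_+$, $b\in\her(z)$, and $\overline{zEz}$ has no nonzero finite-dimensional representation, then every trace on $\her(z)$ vanishes on $Q_lR_l(b)-c$.
\end{lemma}
\begin{proof}
In each block of a representative of $R_l(b)$, list the eigenvalues in decreasing order and divide them into groups of $N$. Replace each group by its least member, and the incomplete group by zero. The sum of the eigenvalues drops by at most $N$. This defines an $N$-divisible $c_0\le R_l(b)$, and we put $c=Q_l(c_0)$.

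Let $e=R_l(b)-c_0$. Each $(e-\eps)_+$ has bounded rank in the blocks, so it generates a subhomogeneous hereditary subalgebra. Suppose that a trace $\tau\circ Q_l$ on $\her(R_l(z))$ is nonzero on $e$. Then the finite von Neumann algebra that it generates has a type~I summand, so $\her(R_l(z))$ has a nonzero finite-dimensional representation. Composing with $R_l$ gives a nonzero order zero map from $\overline{zEz}$ to a matrix algebra. Its supporting homomorphism contradicts the hypothesis.
\end{proof}

\begin{proposition}\label{prop:tracial}
Let $y\in F_+^1$, $k\in\mathbb N$ and $\delta>0$. For finitely many $i$, let $f_i\colon[0,1]\to[0,1]$ be continuous with compact support in $(\mu_i,1]$, where $\mu_i>0$. Let $z_i\in F_+$ be such that $\her(z_i)$ contains $(y-\mu_i)_+$ and has no nonzero finite-dimensional representation. Then there are $p\in F_+^1$ and a $k$-divisible $c\in F$ with $\|[p,y]\|<\delta$, $\|yp-c\|<\delta$ and
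\[\tau\bigl(f_i(y)^{1/2}(1-p)f_i(y)^{1/2}\bigr)\le\delta\qquad\text{for all $i$ and all }\tau\in T(\her(z_i)).\]
\end{proposition}
\begin{proof}
Let $P=F_\infty\cap\{y\}'$, where $F_\infty=\ell^\infty(F)/c_0(F)$. Let $T\subseteq T(P)$ consist of the traces
\[(a_n)\mapsto\lim_n\tau_n\bigl(f_i(y)^{1/2}a_nf_i(y)^{1/2}\bigr),\qquad\tau_n\in T(\her(z_i)),\]
with the limit taken along any free ultrafilter. Put $K=2\kappa$.

\emph{Step 1.} Let $E_1\subseteq P$ be a separable unital subalgebra. We claim that there are order zero maps $\Phi_1,\dots,\Phi_K\colon E_1\to P$ with sum $\mathrm{id}_{E_1}$ and with the following property: for $b\in(E_1)_+^1$ and all $l,N$, some $N$-divisible $c\le\Phi_l(b)$ in $P$ has $\tau(c)=\tau(\Phi_l(b))$ for all $\tau\in T$.

Choose a separable unital $E\subseteq F$ containing $y$ and the $z_i$, with $E_1\subseteq E_\infty$. A C*-algebra has no irreducible representation of dimension less than $N$ exactly when its $N$-divisible elements generate it as an ideal. So, after adding countably many elements to $E$, no $\overline{z_iEz_i}$ has a nonzero finite-dimensional representation. Take a factorization of $E$.

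Let $(h_{n,j})_j$ be the hat functions of a partition of $[0,1]$, evaluated at $y$. Let the mesh tend to zero so slowly that $\sum_j\|[h_{n,j}^{1/2},b_n]\|\to0$ for representatives of a countable dense subset of $E_1$. The $K$ maps are
\[b\mapsto\Bigl(\sum_jQ_lR_l(h_{n,j}^{1/2}b_nh_{n,j}^{1/2})\Bigr)_n,\]
where $j$ runs through either the even or the odd indices. Each is multiplication by a positive contraction commuting with $E_1$, followed by $(Q_lR_l)_\infty$. So each has order zero, and their sum is the identity. The summands lie in the orthogonal algebras $\her(h_{n,j})$, so the values commute with $y$. Apply Lemma~\ref{lem:div} to each summand and add the results; the order zero map so obtained commutes with $y$ for the same reason. For large $n$, each $h_{n,j}$ either annihilates $f_i(y)$ or lies in $\her(z_i)$. This proves the claim.

\emph{Step 2.} We claim that for $a\in P_+^1$ and all $k,N$ there is a $k$-divisible $c\in\her(a)$ with
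\begin{equation}\label{eq:fraction}
\tau(c)\ge N^{-1}\bigl(\tau(a)-K^3/N\bigr)\qquad(\tau\in T).
\end{equation}
Put $a_1=a$. Given $a_j$, Step 1 provides order zero maps $\theta_{j,1},\dots,\theta_{j,K}\colon M_N\to P$ such that $e_j=a_j-\sum_l\theta_{j,l}(1)$ is positive and vanishes on $T$. Define
\[w_j=\sum_l\theta_{j,l}(e_{11}),\qquad b_j=(w_j-1/N)_+,\qquad s_j=\chi_1(Nw_j),\]
and $a_{j+1}=(1-s_j)^{1/2}a_j(1-s_j)^{1/2}$. Then $b_j$ and $a_{j+1}$ are orthogonal elements of $\her(a_j)$. Hence $b_1,\dots,b_K$ are pairwise orthogonal.

Let $E_1$ contain all these data, and let $\tau'\in T(E_1)$ vanish on the $e_j$. Then $\tau'(w_j)=\tau'(a_j)/N$ and $d_{\tau'}(w_j)\le K/N$. Therefore $\tau'(a_{j+1})\ge\tau'(a_j)-K/N$, and
\[\tau'(b_j)\ge N^{-1}\bigl(\tau'(a)-K^2/N\bigr)\qquad(j\le K).\]
Apply Step 1 to $E_1$, obtaining $k$-divisible elements $c_l\le\Phi_l(b_l)\le b_l$. Their sum $c$ is $k$-divisible. For $\tau\in T$, the trace $\tau\circ\Phi_l$ is dominated by $\tau$, so it vanishes on the $e_j$. Use the last inequality with $\tau'=\tau\circ\Phi_l$ and $j=l$, and sum over $l$. This gives \eqref{eq:fraction}.

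\emph{Step 3.} Call $\beta>0$ attainable if for every $k$ some $k$-divisible $q\in P$ has $\tau(1-q)\le\beta$ for all $\tau\in T$. The number $1$ is attainable. Let $\beta$ be attainable, and let $\theta\colon M_k\otimes M_S\to P$ witness this for $kS$. Put
\[q=\sum_{s=1}^S\chi_s(S\theta)(1\otimes e_{ss}),\qquad q'=\sum_{s=1}^S\chi_{s+1}(S\theta)(1\otimes e_{ss}).\]
Then $q'$ is $k$-divisible, $q'\tl q$, $\tau(q)=\tau(\theta(1))$, and $\tau(q-q')\le1/S$. Apply Step 2 to $a=1-q$. The element $q'+c$ is $k$-divisible, and shows that $(1-1/N)\beta+K^3/N^2+1/S$ is attainable. So the infimum of the attainable numbers is at most $K^3/N$ for every $N$, and hence is zero.

Take an order zero map $\theta\colon M_k\to P$ with $\tau(1-\theta(1))\le\delta/2$ on $T$. Lift $\theta$ and the order zero map $y\theta$ to sequences of order zero maps into $F$. Their values at $1$, in a sufficiently late coordinate, are the required $p$ and $c$.
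\end{proof}

\section{Thick elements}\label{sec:thick}

In this section, we split off the part of $D$ that is controlled by the abelian dimension.

\begin{definition}
For $e\in D$ and a finite set $\cF\subseteq D$, let
\[\col_n(e,\cF)=\inf\ \max_{a\in\cF}\Bigl\|ea-\sum_{l=1}^n\varphi_l\psi_l(a)\Bigr\|.\]
The infimum is over finite-dimensional algebras $\cE_l$, c.p.c.\ maps $\psi_l\colon D\to\cE_l$ and order zero maps $\varphi_l\colon\cE_l\to D$. For $e=(e_j)\in D_\omega$, put $\col_n(e,\cF)=\lim_\omega\col_n(e_j,\cF)$. We call $e$ \emph{$n$-colorable} if this vanishes for every $\cF$.
\end{definition}

Since order zero maps lift, maps $\varphi_l$ into $D_\omega$ also give upper bounds for $\col_n(e,\cF)$. The unit is $n$-colorable if and only if $\dn^{+1}(D)\le n$.

\begin{definition}
A positive contraction $x$ is \emph{thick} if for all $0<\lambda'<\lambda$ there is $K$ with the following property. For every $N$ there are order zero maps $\theta_1,\dots,\theta_K\colon M_N\to\her((x-\lambda')_+)$ with $(x-\lambda)_+\le\sum_l\theta_l(1)$.
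\end{definition}

The main construction is contained in the next lemma.

\begin{lemma}\label{lem:layers}
Let $\cF\subseteq D$ be a finite set of contractions containing positive pairs $a_i\tl a_i'$ for $1\le i\le r$. Let $L,N\in\mathbb N$ and $\eps>0$. Then there are $x_1,\dots,x_L\in(D_\omega)_+^1$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\|[x_p,a]\|<\eps$ for $a\in\cF$, and $\|x_{p+1}x_p-x_p\|<\eps$;
\item $\col_{t+2}(1-\frac1L\sum_px_p,\cF)<\eps$;
\item for $p<L$ and each $i$, there are order zero maps $\theta_1,\dots,\theta_{2m+2}\colon M_N\to D_\omega$ with
\[a_i^{1/2}x_pa_i^{1/2}\le\sum_l\theta_l(1)+\eps,\quad\|(1-a_i')\theta_l(1)\|<\eps,\quad\|(1-x_{p+1})\theta_l(1)\|<\eps.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $0<\gamma<\min\{1,\eps^2\}$, and let $0<\delta<\gamma/2$. We write $\approx$ for errors that tend to zero with $\delta$ when $r,L,\gamma$ are fixed. The indices $i,j$ run from $1$ to $r$, and $p,q$ run from $1$ to $L$.

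Let $J\subseteq D$ be an ideal. We say that $b=(b_n)\in D_\omega$ has \emph{rank at most $R$ modulo $J$} if it has rank at most $R$ in every ultraproduct of irreducible representations of $D/J$. Equivalently, the $(R+1)$-st singular value of $\pi(b_n)$ tends to zero along $\omega$, uniformly over the irreducible representations $\pi$ of $D/J$. This is a condition of the kind allowed in \ref{U1}. If $b\ge0$, then passing to $(b_n-\eps_n)_+$ makes $\rank\pi(b_n)\le R$ for all such $\pi$.

\emph{Step 1: cutoffs near representations of small rank.}
Using quasicentral approximate units, choose positive contractions $k_{p,i}$ in the algebraic ideal generated by $a_i$. We require that they commute with $\cF$ and with one another up to $\delta$, and that $k_{p,i}a_i\approx a_i$ and $k_{p,i}k_{p+1,i}\approx k_{p+1,i}$. There is $C\in\mathbb N$ with $\rank\pi(k_{p,i})\le C\rank\pi(a_i)$ for every representation $\pi$. Put
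\[N_L=1,\qquad N_p=N+r^2CN_{p+1}^2.\]
Let $J_{p,i}$ be the ideal with spectrum $\{\pi:\rank\pi(a_i)>N_p\}$. Then $J_{1,i}\subseteq\dots\subseteq J_{L,i}$.

By \ref{U2}, choose commuting positive contractions $u_{p,i}\in(J_{p,i})_\omega\cap D'$ acting as units on $J_{p,i}$, with $u_{p,i}\tl u_{p+1,i}$. Define
\[w_{p,i}=k_{p,i}(1-u_{p,i}),\qquad s_p=\prod_i(1-w_{p,i}),\qquad h_p=1-s_p^*s_p.\]
The positive contraction $h_p$ is a polynomial without constant term in the $w_{p,i}$. It approximately commutes with $\cF$, and
\begin{equation}\label{eq:h}
h_ph_{p+1}\approx h_{p+1},\qquad h_pa_i\approx a_i\ \text{ modulo }(J_{p,i})_\omega.
\end{equation}

\emph{Step 2: a uniform rank bound.}
We claim that for every $b\in\langle a_j\rangle$, the element $bw_{p,i}$ has rank at most $CN_pN_q$ modulo $J_{q,j}$. Let $\Pi$ be an ultraproduct of irreducible representations of $D/J_{q,j}$, acting on $H$. Let $H_0$ be the closed span of $\Pi(Da_j)H$. It is invariant under $D$ and $u_{p,i}$.

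The operator $\Pi(a_j)$ has rank at most $N_q$, and is nonzero on every nonzero $D$-invariant subspace of $H_0$. So $H_0$ is a direct sum of at most $N_q$ irreducible representations of $C^*(D,u_{p,i})$. On each summand $u_{p,i}$ is a scalar, and $D$ acts irreducibly. If the scalar is $1$, then $w_{p,i}$ vanishes there. Otherwise $J_{p,i}$ vanishes there, and $k_{p,i}$ has rank at most $CN_p$. Since $\Pi(b)$ vanishes on $H_0^\perp$, the claim follows.

Apply \ref{U1} to quasicentral approximate units of the ideals $\langle a_j\rangle$. We obtain commuting elements $v_j\in F_+^1$, which commute with all $u_{p,i}$, such that $a_j\tl v_j$ and
\begin{equation}\label{eq:rank}
v_jw_{p,i}\text{ has rank at most }CN_pN_q\text{ modulo }J_{q,j}.
\end{equation}

\emph{Step 3: a subhomogeneous algebra of small dimension.}
Put $w=\sum_{p,i}w_{p,i}$ and
\[\cC=D_\omega\cap\{v_1,\dots,v_r\}',\qquad\cB=\overline{w\cC w},\qquad\cI_j=\overline{(1-v_j)\cB}+\bigl(\cB\cap(J_{1,j})_\omega\bigr).\]
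We claim that $\cB/\cI_j$ is subhomogeneous, with nuclear dimension at most $t$. It is a quotient of the image $S$ of $\overline{v_j\cB}$ in $(D/J_{1,j})_\omega$. The image $b$ of $v_jw$ is strictly positive in $S$. By \eqref{eq:rank}, it has positive representatives $b_n\in D/J_{1,j}$ of uniformly bounded rank. By Lemma~\ref{lem:ab}, the algebras $W_n=\her(b_n)$ have nuclear dimension at most $t$. Thus Lemma~\ref{lem:ultra} applies to $W=\prod_\omega W_n$, which contains $S$.

Let $y\in W_+$ and $\eta>0$. Let $I_n\subseteq D$ be the preimage of the ideal generated by $(y_n-\eta)_+$. By \ref{U2}, some positive contraction $z\in\prod_\omega I_n$ commutes with $w,v_1,\dots,v_r$ and acts as a unit on a lift of $(y-\eta)_+$. The image $c$ of $zv_jw$ lies in $S$, and $(c-b)(y-\eta)_+=0$. By Lemma~\ref{lem:ultra}, $c$ lies in the ideal of $W$ generated by $y$. So Lemma~\ref{lem:sub}(2) proves the claim.

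Put $\cI=\bigcap_j\cI_j$. By Lemma~\ref{lem:sub}(1),
\begin{equation}\label{eq:dimB}
\dn\bigl(C_0((0,L],\cB/\cI)\bigr)\le t+1.
\end{equation}

\emph{Step 4: the elements $x_p$.}
Define $h\in C_0((0,L],\cB)$ by $h(s)=\frac1L\sum_p\chi_p(s)h_p$. Apply \eqref{eq:dimB} to the elements $h^{1/2}ah^{1/2}$, and lift the order zero maps. We obtain c.p.c.\ maps $\psi_l\colon D\to\cE_l$, order zero maps $\varphi_l\colon\cE_l\to C_0((0,L],\cB)$, and elements $\rho_a\in C_0((0,L],\cI)$ with
\begin{equation}\label{eq:approx}
\Bigl\|h^{1/2}ah^{1/2}-\sum_{l=1}^{t+2}\varphi_l\psi_l(a)-\rho_a\Bigr\|<\delta\qquad(a\in\cF).
\end{equation}
Choose a separable $\cC_0\subseteq\cC$ containing $D$, the $u_{p,i}$, the $v_j$ and the values of all these functions. Enlarge it so that the values of the $\rho_a$ lie in $\overline{(1-v_j)\cC_0}+(\cC_0\cap(J_{1,j})_\omega)$ for every $j$.

Apply \ref{U1} to functions of $v_j$ supported near $1$. This gives commuting positive contractions $v_{p,j}\in D_\omega\cap\cC_0'$ with
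\[a_j\tl v_{L,j}\tl\dots\tl v_{1,j}\tl v_j.\]
For $p=1,\dots,L$ in turn, use \ref{U2} to choose positive contractions $u'_{p,j}\in(J_{p,j})_\omega$ commuting with everything chosen before. We require $u'_{p,j}$ to act as a unit on $\cC_0\cap(J_{p,j})_\omega$. For $p>1$, it must also act as a unit on $u'_{p-1,j}$, and on finitely many further elements of $(J_{p,j})_\omega$. These depend on $x_{p-1}$ and are specified in Step 5. Put
\[g_p=\max_j\,v_{p,j}(1-u'_{p,j}),\qquad x_p=1-g_ph_p,\]
where the maximum is taken in a commutative C*-algebra.

We have $g_{p+1}\tl g_p$, so (a) follows from Step 1. The element $g=\sum_pg_p$ commutes with $\cC_0$ and annihilates the values of each $\rho_a$. Hence the homomorphism $C_0((0,L])\otimes\cC_0\to D_\omega$ given by $f\otimes c\mapsto f(g)c$ kills $\rho_a$. It sends $h$ to $\frac1L\sum_pg_ph_p=1-\frac1L\sum_px_p$. Applying it to \eqref{eq:approx} proves (b).

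\emph{Step 5: verification of (c).}
Fix $i$ and $p<L$, and put $q=p+1$ and $b=a_i^{1/2}x_pa_i^{1/2}$. Modulo $(J_{p,i})_\omega$ we have $g_pa_i=a_i$. By \eqref{eq:h}, there are positive contractions $b_n\in J_{p,i}$ with $b\approx(b_n)$. On the compact set $X_n=\{\pi\in\widehat D:\|\pi(b_n)\|\ge\delta\}$ we have $\rank\pi(a_i)>N_p$.

By \eqref{eq:rank}, $v_jh_q$ has positive representatives $c_{j,n}$ with rank at most $rCN_q^2$ in every irreducible representation of $D/J_{q,j}$. Let $z_{j,n}$ run through an increasing approximate unit of $J_{q,j}$, and consider
\[T_n=a_i'-\sum_jc_{j,n}^{1/2}(1-z_{j,n})c_{j,n}^{1/2}.\]
For $\pi\in X_n$, the operators $\pi(T_n)$ increase strongly to $\pi(a_i')-\sum\pi(c_{j,n})$, where the sum is over those $j$ with $\pi(J_{q,j})=0$. This sum has rank at most $r^2CN_q^2=N_p-N$. So the limit acts as the identity on an $N$-dimensional subspace of the range of $\pi(a_i)$. By lower semicontinuity and compactness, we can fix the $z_{j,n}$ so that
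\begin{equation}\label{eq:partners}
\rank\pi\bigl((T_n-1+\delta)_+\bigr)\ge N\qquad(\pi\in X_n).
\end{equation}
The elements $(z_{j,n})_n$, for all $i$, are the further elements on which $u'_{q,j}$ acts as a unit.

Since $g_qh_q\le\sum_jv_jh_q(1-u'_{q,j})$, we get $(T_n)\le T':=a_i'+x_q-1$. Choose self-adjoint representatives $T_n'\ge T_n-\delta$, and put $H_n=\her((T_n'-1+\gamma)_+)$. Let $f(s)=\chi_1((s-1+\gamma)/\gamma)$, and put
\[b_n'=f(T_n')(b_n-\delta)_+f(T_n')\in H_n.\]
By \eqref{eq:partners} and the min-max principle, every irreducible representation of $H_n$ that is nonzero on $b_n'$ has dimension at least $N$. Also $T'b\approx b$, so $(b_n')\approx b$.

Lemma~\ref{lem:large} now gives order zero maps $\theta_l\colon M_N\to\prod_\omega H_n$ satisfying the first inequality of (c). The compression of $(1-a_i')+(1-x_q)$ to their supports has norm at most $\gamma$. So the other two norms in (c) are at most $\gamma^{1/2}<\eps$.
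\end{proof}

\begin{proposition}\label{prop:thick}
There is a thick element $x\in F$ such that $1-x$ is $(t+2)$-colorable.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:packets} to increasing finite sets with dense union, and to tolerances tending to zero. This produces countably many pairs $a\tl a'$.

Fix $L$. Apply Lemma~\ref{lem:layers}, with factorials in place of $N$, and then \ref{U1}. We obtain $x_1\tl\dots\tl x_L$ in $F_+^1$ such that $1-x$ is $(t+2)$-colorable, where $x=\frac1L\sum_px_p$. Moreover, for each pair, each $p<L$ and each $N$, there are $2m+2$ order zero maps $\theta_s\colon M_N\to D_\omega$ with
\[x_pa\le\sum_s\theta_s(1),\qquad\theta_s(1)\tl a',\qquad\theta_s(1)\tl x_{p+1}.\]

Consider the data of Lemma~\ref{lem:packets} for one choice of $(\cF,\eps)$, and let $\theta_s^{l,j}$ belong to the pair $a_{l,j}\tl a'_{l,j}$. The $2\kappa$ order zero maps $\Theta_{l,s}=(V_l)_\omega\circ\bigoplus_j\theta_s^{l,j}$ commute with $\cF$ up to $\eps$. By parts (b) and (c) of that lemma, $\Theta_{l,s}(1)\tl x_{p+1}$ and
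\[\sum_{l,s}\Theta_{l,s}(1)\ge x_p\sum_lV_l((a_{l,j})_j)\ge x_p-\eps.\]

Let $0<\mu<\lambda<1$. For large $L$ there is $p$ with $\mu\le(L-p)/L$ and $(L-p+1)/L\le\lambda$. Then $(x-\lambda)_+\le x_p$ and $(\mu-x)_+\Theta_{l,s}(1)=0$. Apply \ref{U1} once more, letting $L$ grow. We obtain $x\in F_+^1$ with $1-x$ $(t+2)$-colorable and with the following property. For all rational $0<\mu<\lambda<1$ and all $N$, there are $2\kappa$ order zero maps $M_N\to F$, orthogonal to $(\mu-x)_+$, whose values at $1$ have a sum dominating $(x-\lambda)_+$. Their ranges lie in $\her((x-\lambda')_+)$ for every $\lambda'<\mu$. Thus $x$ is thick.
\end{proof}

\section{Products of thick elements}\label{sec:products}

In this section, we decompose the product of two commuting copies of a thick element. We fix a unital C*-algebra $E$, a thick element $x\in E$, and a unital homomorphism $E\otimes_{\max}E\to F$. We write $y$ both for $x\otimes x$ and for its image. We also fix $\eta=1/n$ with $n\ge5$, and put $\lambda_i=i\eta$.

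The element $y$ is thick. Indeed, for $0<\lambda'<\lambda$, the element $(y-\lambda)_+$ is dominated by a finite sum of elements $(x-\mu)_+\otimes(x-\nu)_+$ with $\mu\nu>\lambda'$, and one tensors the order zero maps for $x$ with $(x-\nu)_+$. Consequently, $\her((y-\lambda)_+)$ has no nonzero finite-dimensional representation for $\lambda>0$.

\begin{lemma}\label{lem:orth}
There are pairwise orthogonal elements $d_{i,s}\in F_+$, for $2\le i\le n$ and $1\le s\le\kappa$, such that
\[(y-\lambda_{i-1})_+\in\langle d_{i,s}\rangle+\langle(y-\lambda_{i+1})_+\rangle,\qquad\Bigl\|\sum_i(y-\lambda_i)P_i\Bigr\|\le19\eta.\]
Here $P_i\in F^{**}$ is the support projection of $\sum_sd_{i,s}$.
\end{lemma}
\begin{proof}
It suffices to construct the elements in $E\otimes_{\max}E$. Put $\beta=\eta/6$. Let $\Theta_N$ be the family of order zero maps $M_N\to E$ provided by thickness for the pairs $(j\beta,(j+1)\beta)$ with $1\le j<6n$. Its size $K$ does not depend on $N$. Let $\Omega_N\in M_N\otimes M_N$ be the projection onto $N^{-1/2}\sum_se_s\otimes e_s$, and put
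\[w_N=\sum_{\theta,\theta'\in\Theta_N}(\theta\otimes\theta')(\Omega_N).\]
Product states on $M_N\otimes M_N$ take values at most $1/N$ on $\Omega_N$. So product states take values at most $K^2/N$ on $w_N$. By the triangle inequality, a unit vector $\xi$ of Schmidt rank $N$ in a spatial product of representations satisfies
\begin{equation}\label{eq:schmidt}
\langle w_{N'}\xi,\xi\rangle\le K^2N/N'.
\end{equation}

Let $\Pi$ be an irreducible representation with $\|\Pi(y)\|\in[\lambda_{i-1},\lambda_{i+1}]$. Its restrictions $\pi_1,\pi_2$ generate commuting factors, so $\Pi$ induces a C*-norm on $\pi_1(E)\odot\pi_2(E)$. Hence the spatial product $\pi_1\otimes\pi_2$ is weakly contained in $\Pi$. In particular $\|\Pi(y)\|=\mu_1\mu_2$, where $\mu_r=\|\pi_r(x)\|\ge\eta$.

Choose $j$ with $(j+2)\beta\le\mu_1<(j+3)\beta$. Some $\theta\in\Theta_N$ is supported where $x\ge j\beta>\mu_1-\eta/2$ and has $\|\pi_1\theta(1)\|\ge\beta/K$. Take a unit vector $\zeta_1$ in the spectral subspace of $\pi_1\theta(e_{11})$ for $[\beta/2K,1]$. Let $\zeta_s$ be its image under $e_{s1}$ in the supporting homomorphism of $\pi_1\theta$. Choose $\theta'$ and $\zeta_s'$ in the same way for $\pi_2$.

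The vector $\xi=N^{-1/2}\sum_s\zeta_s\otimes\zeta_s'$ lies in the spectral subspace of $y$ for $[\lambda_{i-2},\lambda_{i+1}]$. It also lies in that of $(\theta\otimes\theta')(\Omega_N)$ for $[c,1]$, where $c=(\beta/2K)^2$. Let $\delta>0$, and put $\gamma=c\delta/2$ and $\tilde w_N=w_N(w_N+\gamma)^{-1}$. Since inversion reverses the operator order,
\begin{equation}\label{eq:own}
\langle(1-\tilde w_N)\xi,\xi\rangle\le\gamma/(c+\gamma)<\delta/2.
\end{equation}

Order the pairs $\nu=(i,s)$ linearly. Choose integers $N_\nu$ with $\sum_{\nu'>\nu}K^2N_\nu/N_{\nu'}<\gamma\delta/2$. Let $o_i=\chi_3(|y-\lambda_i|/\eta)$, and put
\[T_\nu=(1-\tilde w_{N_\nu})+\sum_{\nu'>\nu}\tilde w_{N_{\nu'}}+o_i,\qquad e_\nu=1-\chi_2(T_\nu/\delta).\]
By \eqref{eq:schmidt} and \eqref{eq:own}, the vector constructed for $N=N_\nu$ has $\langle T_\nu\xi,\xi\rangle<\delta$. So $\|\Pi(e_\nu)\|=1$ for every $\Pi$ as above.

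On the other hand, $\|e_\nu T_\nu e_\nu\|\le2\delta$. This gives $\|o_ie_\nu\|\le\sqrt{2\delta}$, and $\|e_{\nu'}e_\nu\|\le2\sqrt{2\delta}$ for $\nu'\ne\nu$. For small $\delta$, the $e_\nu$ are therefore as close as we like to pairwise orthogonal positive contractions $e_\nu'$. Put $d_\nu=(e_\nu'-1/2)_+$. Then $\Pi(d_\nu)\ne0$ for every $\Pi$ as above, which is the first assertion.

For small $\delta$ we also have $\sum_i\|o_iP_i\|<\eta$. The operators $(y-\lambda_i)(1-o_i)P_i$ have norm at most $3\eta$. For $i$ in a fixed class modulo $6$, they have orthogonal ranges and orthogonal supports. This gives the second assertion.
\end{proof}

\begin{lemma}\label{lem:room}
For every $K$ there are order zero maps $\sigma_j,\tilde\sigma_j\colon M_K\to F$, for $2\le j\le n$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\sigma_j$ and $\tilde\sigma_j$ are functions of a single order zero map, $\sigma_j(1)\tl\tilde\sigma_j(1)$, and the $\tilde\sigma_j(1)$ are pairwise orthogonal;
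\item $(y-\lambda_i)_+\in\langle\sum_{j\ge i}\sigma_j(1)\rangle$ for $2\le i\le n$;
\item $\|y-\sum_j\lambda_j\tilde\sigma_j(1)-(1-q)^{1/2}y(1-q)^{1/2}\|\le76\eta$, where $q=\sum_j\tilde\sigma_j(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $i$ and $\lambda_{i-1}<\lambda'<\lambda<\lambda_i$. We work in $F/\langle(y-\lambda_{i+1})_+\rangle$. By Lemma~\ref{lem:orth}, there is $C$ with $[(y-\lambda')_+]\le C[d_{i,s}]$ for all $s$. Let $K_0$ be the number of maps in the definition of thickness of $y$ for $(\lambda',\lambda)$. Take these maps $\theta_l$ with $N=KK_0C$, and put $c=\sum_l\theta_l(e_{11})$. Then $(y-\lambda)_+\in\langle c\rangle$, and
\[K_0C\cdot K[c]\le K_0[(y-\lambda')_+]\le K_0C[d_{i,s}].\]
Lemma~\ref{lem:comp}(1) gives $K[c]\le[\sum_sd_{i,s}]$. So for each $\eps>0$ there is an order zero map $M_K\to\her(\sum_sd_{i,s})$ whose value at $e_{11}$ is Cuntz equivalent to $(c-\eps)_+$.

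Lift it to an order zero map $\sigma$ into $\her(\sum_sd_{i,s})\subseteq F$. Put $\sigma_i=(\sigma-\gamma)_+$ and $\tilde\sigma_i=\chi_1(\sigma/\gamma)$. Then (a) holds. If first $\eps$ and then $\gamma$ are small enough, then
\[(y-\lambda_i)_+\in\langle\sigma_i(1)\rangle+\langle(y-\lambda_{i+1})_+\rangle.\]
So (b) follows by downward induction.

Put $P=\sum_iP_i$ and $\tilde y=\sum_i\lambda_iP_i+(1-P)y(1-P)$. Lemma~\ref{lem:orth} gives $\|y-\tilde y\|\le38\eta$. The expression in (c) vanishes when $y$ is replaced by $\tilde y$, which proves (c).
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:three}
For every $k$, the element $y\in F$ is a norm limit of sums of two $k$-divisible elements and one $(k+1)$-divisible element.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:room} with $M_K=M_k\otimes M_n\otimes M_\kappa$. Put
\[r=\sum_j\lambda_j\tilde\sigma_j(1),\qquad y_1=(1-q)^{1/2}y(1-q)^{1/2}.\]
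Then $y_1$ is orthogonal to every $\sigma_j(1)$, and $(y_1-\mu)_+\precsim(y-\mu)_+$ for $\mu>0$. For $5\le i\le n$ and $1\le s\le\kappa$, define
\[z_i=(y-\lambda_{i-2})_++(y_1-\lambda_{i-2})_+,\qquad r_{i,s}=\sum_{j\ge i-3}\sigma_j(e_{11}\otimes e_{ii}\otimes e_{ss}).\]
The $r_{i,s}$ are pairwise orthogonal. By Lemma~\ref{lem:room}(b), there is $C$ with $[z_i]\le C[r_{i,s}]$ for all $i,s$. The element $(y-\lambda_{i-2})_+$ is full in $\her(z_i)$, so $\her(z_i)$ has no nonzero finite-dimensional representation.

Let $f_0,\dots,f_n$ be the hat functions with nodes $\lambda_0,\dots,\lambda_n$. Apply Proposition~\ref{prop:tracial} to $y_1$, with the data $f_i$, $\mu_i=\lambda_{i-2}$ and $z_i$ for $i\ge5$. We obtain $p$ and a $k$-divisible element $c$. Put
\[b_i=f_i(y_1)^{1/2}(1-p)f_i(y_1)^{1/2},\]
so that $\sum_ib_i\le1$. If the tolerance $\delta$ is small enough, then $\|y_1-c-\sum_i\lambda_ib_i\|\le\eta$, and Lemma~\ref{lem:comp}(2) provides $v_i\in F$ for $i\ge5$ with
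\[v_i^*v_i=(b_i-\eta^2)_+,\qquad v_iv_i^*\in\her\Bigl(\sum_sr_{i,s}\Bigr).\]
Put $v=\sum_{i\ge5}\lambda_{i-3}^{1/2}v_i$. The $v_i$ have orthogonal ranges, so $\|v^*v-\sum_i\lambda_ib_i\|\le5\eta$. Hence
\begin{equation}\label{eq:three}
\|y-(c+r+v^*v)\|\le82\eta.
\end{equation}

Let $p_i\in F^{**}$ be the range projection of $v_i$, and let $\Lambda=\sum_i\lambda_{i-3}p_i$. Then $v=\Lambda^{1/2}\sum_iv_i$, and $\sum_iv_i$ is a contraction. Therefore
\[vv^*\le\Lambda\le r_0:=\sum_j\lambda_j\tilde\sigma_j(e_{11}\otimes1\otimes1).\]
Let $\varepsilon_{ss'}\in F^{**}$ be the images of $e_{ss'}\otimes1\otimes1$ under the supporting homomorphism of $\sum_j\tilde\sigma_j$. Put $\tilde b=\sum_{s=1}^k\varepsilon_{s1}vv^*\varepsilon_{1s}$. The elements $\varepsilon_{s1}v$ and $\varepsilon_{s1}(r_0-vv^*)^{1/2}$ belong to $F$. Thus
\[r-\tilde b=\sum_{s=1}^k\varepsilon_{s1}(r_0-vv^*)\varepsilon_{1s}\]
is $k$-divisible. Since $v^*v\in\her(y_1)$ is orthogonal to $\tilde b$, the element $v^*v+\tilde b$ is $(k+1)$-divisible. Finally, $c+r+v^*v=c+(r-\tilde b)+(v^*v+\tilde b)$, and $\eta$ in \eqref{eq:three} is arbitrarily small.
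\end{proof}

\section{Dimension reduction}\label{sec:reduction}

In this section, we combine the results of the last two sections.

\begin{theorem}\label{thm:reduction}
Let $D$ be a separable C*-algebra with $\dn(D)<\infty$. Then
\[\dab(D)\le\dn(D)\le2\dab(D)+9.\]
\end{theorem}
\begin{proof}
The first inequality is Lemma~\ref{lem:ab}(1). Unitization changes neither dimension, so let $D$ be unital, and put $t=\dab(D)$. Take $x=(x_n)$ from Proposition~\ref{prop:thick}, and a separable unital $E\subseteq F$ in which $x$ is thick.

Choose maps $\varphi_{l,n},\psi_{l,n}$, for $1\le l\le t+2$, witnessing that $1-x$ is $(t+2)$-colorable. Use \ref{U3} to obtain a homomorphism $E\otimes_{\max}E\to F$ with $x\otimes1\mapsto x$ and $1\otimes x\mapsto x'=(x_{\nu(n)})$. We choose the indices $\nu(n)$ so that $1-x'$ is again $(t+2)$-colorable. We also require $x_{\nu(n)}$ to commute so well with the range of $\varphi_{l,n}$ that $x_{\nu(n)}\varphi_{l,n}$ is within $1/n$ of an order zero map. Then $x'(1-x)$ is $(t+2)$-colorable too.

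Let $\cF\subseteq D$ be finite and $\eps>0$. By Theorem~\ref{thm:OAI}, the map $D\to D\otimes\cZ$, $a\mapsto a\otimes1$, has a two-colored approximation on $\cF$ with error less than $\eps$. After a small perturbation, the order zero maps take values in $D\otimes Z_{p,q}$ for a prime dimension drop algebra $Z_{p,q}$. This algebra has unital representations of every sufficiently large dimension $k$. So $D\to D\otimes M_k$ has such an approximation for all large $k$.

An order zero map $\theta\colon M_k\to F$ induces an order zero map $D\otimes M_k\to D_\omega$ with $a\otimes1\mapsto\theta(1)a$. Hence $\col_2(\theta(1),\cF)<\eps$ for large $k$. By Theorem~\ref{thm:three}, $xx'$ is $6$-colorable. Therefore
\[1=(1-x')+x'(1-x)+xx'\]
is $(2t+10)$-colorable.
\end{proof}

\begin{corollary}\label{cor:series}
Suppose that a separable C*-algebra $D$ has a composition series, of any length, whose subquotients have nuclear dimension at most $n$. Then $\dn(D)\le2n+9$.
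\end{corollary}
\begin{proof}
By Lemma~\ref{lem:ab}, every ideal in the series has abelian dimension at most $n$. We use transfinite induction. At a successor stage, the nuclear dimension is finite by the extension estimate of \cite{WZ10}, and Theorem~\ref{thm:reduction} applies. At a limit stage, we pass to the inductive limit.
\end{proof}

\section{Nuclear dimension of crossed products}\label{sec:crossed}

In this section, we estimate the abelian dimension of crossed products and prove Theorem~\ref{thmA}. Throughout, $A$ is separable, and $G$ is a second countable residually compact group with a regular approximation $\sigma$. We begin with discrete subgroups.

\begin{lemma}\label{lem:discrete}
Let $\drok(\alpha,\sigma)<\infty$, and let $\Gamma\le G$ be a discrete amenable subgroup. Then $\dab(A\rtimes_\alpha\Gamma)\le\dab(A)$.
\end{lemma}
\begin{proof}
We first show that every ideal $J$ of $A\rtimes\Gamma$ equals $(J\cap A)\rtimes\Gamma$. Let $\mathbb E$ be the canonical expectation onto $A$, and let $K\subseteq\Gamma\setminus\{1\}$ be finite. By regularity, there is $n$ such that no element of $K$ has a fixed point in $G/G_n$. Choose a finite partition of unity $(\mu_p)$ on $G/G_n$ such that each $\mu_p$ is orthogonal to its translates by $K$. Let $\varphi_l$ be Rokhlin maps for $G_n$.

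The elements $f_{l,p}=\varphi_l(\mu_p)^{1/2}$ satisfy $\sum f_{l,p}^2=1$, and $f_{l,p}\alpha_g(f_{l,p})=0$ for $g\in K$. Passing to representatives, we see that for every $z\in A\rtimes\Gamma$, the element $\mathbb E(z)$ is a limit of finite sums $\sum fzf$ with $f\in A$. Thus $\mathbb E(J)\subseteq J$. By amenability, the expectation on $(A/(J\cap A))\rtimes\Gamma$ is faithful, and the assertion follows.

Now let $a\in(A\rtimes\Gamma)_+$ and $\pi\in Y_a$. The preimage of the compact operators is an ideal strictly larger than $\ker\pi$. So $\pi(A)$ contains a nonzero compact operator, and hence a minimal projection of finite rank. Let $c$ run through the elements $(c_0-1/2)_+$, with $c_0$ in a countable dense subset of $A_+$. Then the sets
\[Z_c=\{\pi\in Y_a:\dim\pi(\overline{cAc})=1\}\]
cover $Y_a$. The condition $\dim\pi(\overline{cAc})\ge2$ is open, since it says that $\pi$ is nonzero on each of two orthogonal positive elements of $\overline{cAc}$. So $Z_c$ is locally closed, and hence $\sigma$-compact.

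Each $\pi\in Z_c$ defines a character of $\overline{cAc}$, and this character depends continuously on $\pi$. By irreducibility, an element $b\in A$ lies in $\ker\pi$ exactly when $\pi(\alpha_g(bb')c)=0$ for all $g\in\Gamma$ and $b'\in A$. So the character determines $\ker\pi\cap A$, hence $\ker\pi$, and hence $\pi$. Thus compact subsets of $Z_c$ embed in the character space of $\overline{cAc}$. The countable sum theorem gives $\dim Y_a\le\dab(A)$.
\end{proof}

\begin{lemma}\label{lem:cocompact}
Let $H\le G$ be closed and cocompact, with $\drok(\alpha,H)<\infty$. Then
\[\dab^{+1}(A\rtimes_\alpha G)\le\drok^{+1}(\alpha,H)\cdot\dab^{+1}(A\rtimes_\alpha H).\]
If $H$ is normal and $G/H$ is a Lie group, then $\dab(A\rtimes_\alpha G)\le\dab(A\rtimes_\alpha H)$.
\end{lemma}
\begin{proof}
Put $d=\drok(\alpha,H)$, $D=A\rtimes G$ and $B=(C(G/H)\otimes A)\rtimes G$. Let $\iota\colon D\to B$ be the canonical map. By Green's imprimitivity theorem and Lemma~\ref{lem:ab}, $\dab(B)=\dab(A\rtimes H)$. As in the proof of \cite[Theorem~6.3]{CFW26}, the Rokhlin maps induce order zero maps $\eta_0,\dots,\eta_d\colon B\to D_\infty$ such that $\sum_j\eta_j\iota$ is the canonical inclusion.

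Let $a\in D_+$, $Y=Y_a$ and $Y'=Y_{\iota(a)}$. Since $\eta_j\iota(a)\le a$, the map $\eta_j$ sends $\her(\iota(a))$ into $\her(a)_\infty$. Its composition with the quotient map onto $C_0(Y)_\infty$ is an order zero map into a commutative algebra, so it factors through $C_0(Y')$. Thus the inclusion $C_0(Y)\to C_0(Y)_\infty$ is a homomorphism $C_0(Y)\to C_0(Y')$ followed by a sum of $d+1$ order zero maps. Composing with approximations of $C_0(Y')$ and lifting, we get $\dim^{+1}Y\le(d+1)\dim^{+1}Y'$.

If $H$ is normal, the compact group $G/H$ acts on $B$ by right translation, with fixed point algebra $\iota(D)$. The homomorphism $C_0(Y)\to C_0(Y')$ is injective by the previous paragraph. By averaging, its image is the fixed point algebra. So $Y$ is the orbit space of $Y'$. Passing to the orbit space of a compact Lie group action does not raise the dimension of a separable metrizable space \cite[Section~1.7]{Pal60}.
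\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $\asdim(\Box_\sigma G)<\infty$. Then
\[\dn^{+1}(A\rtimes_\alpha G)\le2\cdot\drok^{+1}(\alpha,\sigma)\cdot\dn^{+1}(A)+8.\]
If $G$ is discrete or $G=\mathbb R^k$, and $\drok(\alpha,\sigma)<\infty$, then
\[\dn(A\rtimes_\alpha G)\le2\dn(A)+9.\]
\end{theorem}
\begin{proof}
We may assume that $\drok(\alpha,\sigma)$ and $\dn(A)$ are finite. By \eqref{eq:CFW}, the crossed product has finite nuclear dimension. So Theorem~\ref{thm:reduction} gives
\[\dn^{+1}(A\rtimes G)\le2\dab^{+1}(A\rtimes G)+8.\]
The group $G$ is amenable, because its box space has finite asymptotic dimension \cite[Section~4]{CFW26}. Choose a discrete $H\in\sigma$. Lemma~\ref{lem:discrete} gives $\dab(A\rtimes H)\le\dn(A)$, and the first inequality follows from Lemma~\ref{lem:cocompact}. For $G=\mathbb R^k$, use the second part of that lemma. For discrete $G$, apply Lemma~\ref{lem:discrete} with $\Gamma=G$.
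\end{proof}

\begin{corollary}\label{cor:wreath}
Let $G=N\rtimes Q$ be a countable residually finite group. Suppose that all finitely generated subgroups of $N$ and of $Q$ are virtually nilpotent. If $\drok(\alpha)<\infty$, then $\dn(A\rtimes_\alpha G)\le2\dn(A)+9$.
\end{corollary}
\begin{proof}
We may assume that $\dn(A)<\infty$. Let $(G_n)$ be a decreasing sequence of normal subgroups of finite index with trivial intersection. Let $\Gamma\le N$ be finitely generated. Then $(\Gamma\cap G_n)$ is a regular approximation of $\Gamma$, and its box space has finite asymptotic dimension \cite{DT18}. As a $\Gamma$-set, $G/G_n$ is a disjoint union of copies of $\Gamma/(\Gamma\cap G_n)$. So $\alpha|_\Gamma$ has finite Rokhlin dimension along this approximation. Theorem~\ref{thm:main} gives $\dn(A\rtimes\Gamma)\le2\dn(A)+9$, and the same bound holds for the inductive limit $A\rtimes N$.

Let $Q'\le Q$ have finite index. The Rokhlin maps for $N\rtimes Q'$ have $N$-invariant ranges. They therefore induce $Q$-equivariant order zero maps $C(Q/Q')\to F_\infty(A\rtimes N)$ whose values at $1$ add up to $1$. So the action of $Q$ on $A\rtimes N$ has finite Rokhlin dimension. Repeating the first paragraph for $Q$, we see that $A\rtimes G=(A\rtimes N)\rtimes Q$ has finite nuclear dimension. Since $G$ is amenable, Lemma~\ref{lem:discrete} and Theorem~\ref{thm:reduction} give the stated bound.
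\end{proof}

\begin{example}
The group $\mathbb Z\wr\mathbb Z=(\bigoplus_{\mathbb Z}\mathbb Z)\rtimes\mathbb Z$ is residually finite and contains $\mathbb Z^k$ for every $k$. Its box spaces along regular approximations therefore have infinite asymptotic dimension, and \eqref{eq:CFW} gives no information. Let $X$ be its profinite completion, and consider any action of $\mathbb Z\wr\mathbb Z$ on a separable AF algebra $B$. The diagonal action on $C(X)\otimes B$ has Rokhlin dimension zero. By Corollary~\ref{cor:wreath}, its crossed product has nuclear dimension at most $9$.
\end{example}

\end{document}
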